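\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Refinements of Multiscale Mean Field Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population of $N$ interacting objects that is coupled with a fast environment can be approximated by an `average' mean field ODE. Allmeier and Gast showed that this approximation has a bias of order $1/N$, and computed the leading term in steady-state for functions of the slow component. We determine how accurate the approximation can be made. We construct correction terms of every order, for performance metrics that depend on both components. If the rates and the metric have H\"older smoothness $s>1$, the corrected approximation has error $O(N^{-s/2})$. If they are analytic, the error after $k$ terms is at most $C^k k!\,N^{-k}$, and a suitable truncation is accurate up to $e^{-cN}$. Examples show that these orders are optimal. The bounds are uniform in time if the ODE is exponentially stable, and this condition is necessary when the noise is non-degenerate. In steady-state, the results extend to models with several attractors. We also give linear ODEs for the transient $1/N$ term, which answers a question of Allmeier and Gast.
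\end{abstract}

\section{Introduction}

The mean field approximation replaces a large stochastic system by an ordinary differential equation. Its justification goes back to Kurtz \cite{Kurtz}, and its accuracy for systems with one timescale has been studied in detail. The bias is of order $1/N$ \cite{Ying16,Gast17}, uniformly in time under exponential stability \cite{CH}. The terms of order $1/N$ and $1/N^2$ can be computed and used as refinements \cite{GVH,GBT}. A steady-state refinement for heterogeneous systems was recently obtained in \cite{Ying26}. For interacting diffusions, expansions of any fixed order are known on finite horizons \cite{CST}.

Many systems, such as random access networks, also contain an environment that changes $N$ times faster than the population \cite{BLB}. Allmeier and Gast \cite{AG23} proved that the `average' mean field approximation of such a system has bias $C_h/N+o(1/N)$. They computed $C_h$ in steady-state when the metric $h$ depends on the slow component only. They left open its computation in the transient regime and for metrics that involve the environment. For a discrete time analogue, they later obtained a first order bound that is uniform in time, and a second order remainder using four derivatives of the model and five of $h$ \cite{AG24}. They suggest there that two Lipschitz derivatives should give the exponent $3/2$, and they leave the case of several attractors open.

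The closest higher order results concern ODEs driven by a fast Markov process. Pakdaman, Thieullen and Wainrib \cite{PTW} expand the law of such a process on finite horizons. Monmarch\'e and Strickler \cite{MS} expand its invariant measure when the environment is autonomous and the attractor is unique. These expansions are for smooth coefficients and a fixed order, with unspecified dependence of the constants on that order.

\paragraph{Contributions.} We work with the fully coupled model of \cite{AG23} and prove the following.
\begin{enumerate}
\item For every smoothness $s>1$, the expansion with $\lceil s/2\rceil$ terms has error $O(N^{-s/2})$, uniformly in time under the stability assumption of \cite{AG23} (Theorem~\ref{th:holder}). The hypotheses of \cite{AG23} correspond to $s=3$. This gives, in continuous time, the exponent suggested in \cite{AG24}.
\item For analytic data the error after $k$ terms is at most $C^kk!\,N^{-k}$, for all $k$ and $N$. Taking $k$ proportional to $N$ gives an exponentially small error (Theorem~\ref{th:analytic}).
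\item In steady-state, the same accuracy holds without global stability (Theorem~\ref{th:steady}).
\item The $1/N$ term has a closed form in both regimes and for all metrics (Theorem~\ref{th:closed}).
\item The orders in the first two items cannot be improved (Proposition~\ref{prop:sharp}). For non-degenerate noise, a bias of order $1/N$ uniformly in time is equivalent to exponential stability (Theorem~\ref{th:converse}).
\end{enumerate}
To our knowledge, the full range of exponents $s/2$ and the exponential accuracy are new even for models with one timescale.

\paragraph{Methodological Advances \& Technical Challenges.} We build an approximate solution of the backward Kolmogorov equation from an outer series and an initial layer. This form is classical \cite{KY,PTW,MS}; the work lies in the estimates. For finite smoothness, we mollify the model at the scale $N^{-1/2}$ of its fluctuations and follow the dependence of each coefficient on that scale. For analytic data, we use Cauchy estimates on nested domains, as in the Cauchy--Kowalevsky theorem \cite{Walter} and in Neishtadt's averaging theorem for deterministic systems \cite{Nei}. Each order costs two derivatives, so a direct estimate gives $(k!)^2$. We choose complex domains that the ODE contracts, and integration along the flow then recovers one derivative per order, even on an infinite horizon.

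\paragraph{Applicability \& Limitations.} Polynomial rates are analytic. In particular, Theorem~\ref{th:analytic} applies on every finite horizon to the CSMA model studied in \cite{AG23}, and for all times whenever that model is exponentially stable. Our constants are not explicit, and the environment is finite. When there are several attractors, we do not compute their stationary weights.

\paragraph{Roadmap.} Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} constructs the coefficients and contains the proofs. Section~\ref{sec:example} gives the example that shows optimality. Three technical lemmas are proved in the appendix.

\section{Stochastic System and Mean Field Approximation}\label{sec:model}

\subsection{Model}

Let $\cY$ be a finite set and $\cX\subset\R^d$ a compact convex set. For each $N$, the process $(X_t,Y_t)$ is a continuous time Markov chain on $\cX^{(N)}\times\cY$, with $\cX^{(N)}\subset\cX$. It jumps from $(x,y)$ to $(x+\ell/N,y')$ at rate $N\alpha_{\ell,y'}(x,y)$. The pairs $(\ell,y')$ range over a finite set, and the functions $\alpha_{\ell,y'}\ge0$ are defined on $\cX\times\cY$. We write $\eps=1/N$. The generator is
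\[
Lf(x,y)=\frac1\eps\sum_{\ell,y'}\alpha_{\ell,y'}(x,y)\bigl(f(x+\eps\ell,y')-f(x,y)\bigr).
\]
We study $\E_{x,y}h(X_t,Y_t)$ for a metric $h:\cX\times\cY\to\R$. The rates and $h$ together are called the \emph{data}. The symbol $D$ denotes differentiation in $x$.

\subsection{Average Drift and Effective Covariance}

The drift and the generator of the environment at frozen $x$ are
\[
F(x,y)=\sum_{\ell,y'}\alpha_{\ell,y'}(x,y)\,\ell,\qquad
Kf(x,y)=\sum_{\ell,y'}\alpha_{\ell,y'}(x,y)\bigl(f(x,y')-f(x,y)\bigr).
\]
We assume below that the matrix $K(x)$ has a unique stationary distribution $\pi(x)$. We write $\Pi f(x)=\bar f(x)=\sum_y\pi_y(x)f(x,y)$, and regard a function of $x$ as a function of $(x,y)$ that is constant in $y$. The mean field approximation is the flow $\phi_t$ of the ODE $\dot x=\bar F(x)$. Set
\[
E(\tau)=e^{\tau K}(I-\Pi),\qquad K^+=-\int_0^\infty E(\tau)\,d\tau,\qquad G_f=K^+f .
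\]
Then $G_f$ solves the Poisson equation $KG_f=f-\bar f$, and $\Pi G_f=0$.

For a function $g$ of a transition, let $\langle g\rangle(x)=\sum_y\pi_y(x)\sum_{\ell,y'}\alpha_{\ell,y'}(x,y)\,g(x,y,\ell,y')$. The corrected jump and the effective covariance are
\[
\xi=\ell-G_F(x,y')+G_F(x,y),\qquad \Gamma(x)=\langle\xi\xi^T\rangle(x).
\]
By the Poisson equation,
\begin{equation}\label{eq:xi}
\sum_{\ell,y'}\alpha_{\ell,y'}(x,y)\,\xi=\bar F(x)\quad\text{for every }y .
\end{equation}
We call a trajectory of the ODE \emph{noisy} if it visits a point where $\Gamma$ is positive definite.

\subsection{Main Assumptions}

We use coordinates in which $\cX$ has non-empty interior; for a simplex, one coordinate is dropped. As is implicit in \cite{AG23}, the ODE keeps $\cX$ forward invariant.

For $s>1$, let $q=\lceil s\rceil-1$. The class $\cH^s$ consists of the functions with $q$ derivatives in $x$, the last of which is H\"older continuous with exponent $s-q\in(0,1]$. Thus $\cH^2$ means a Lipschitz gradient, and $\cH^3$ is the class $\mathcal D^2$ of \cite{AG23}. A function is \emph{analytic} if it extends holomorphically to a neighborhood of $\cX$ in $\mathbb C^d$.
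\begin{itemize}
\item[$(A_1^s)$] The rates belong to $\cH^s$, where $s>1$. We write $(A_1^\omega)$ if they are analytic.
\item[$(A_2)$] For each $x\in\cX$, the chain with generator $K(x)$ has exactly one recurrent class.
\item[$(A_3)$] There are an equilibrium $\phi_\infty$ and $C,\gamma>0$ with $|\phi_t(x)-\phi_\infty|\le Ce^{-\gamma t}$ for all $x\in\cX$, $t\ge0$.
\item[$(A_4)$] There are equilibria $x^1,\dots,x^m$ at which $D\bar F$ is Hurwitz. The union of their basins of attraction is dense in $\cX$, and every trajectory outside this union is noisy.
\end{itemize}
The assumptions of \cite{AG23} are $(A_1^3)$, $(A_2)$ and $(A_3)$. By Lemma~\ref{lem:flow}, $(A_3)$ implies $(A_4)$ with $m=1$. Assumption $(A_4)$ also allows saddles, unstable cycles and several stable equilibria.

\section{Main Results}\label{sec:results}

Section~\ref{sec:construction} defines functions $u_j(t,x,y)$ and $b_j(\tau,x,y)$ by an explicit recursion. They do not depend on $N$ and involve at most $2j$ derivatives of the data. The first two are
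\[
u_0=\bar h(\phi_t(x)),\qquad b_0=e^{\tau K}(h-\bar h).
\]
The $b_j$ describe an initial layer of duration $O(1/N)$, during which the environment forgets its initial state. The error of the approximation with $k$ terms is
\[
\cE_k(t,x,y)=\E_{x,y}h(X_t,Y_t)-\sum_{j=0}^{k-1}\frac{u_j(t,x,y)+b_j(Nt,x,y)}{N^j}.
\]
Throughout, the time interval $\cI$ is either $[0,T]$ with $T<\infty$, or $[0,\infty)$ if $(A_3)$ holds. Constants $C,c>0$ may depend on the data and on $\cI$, but not on $N$, $t$ or the initial state.

\subsection{Transient Regime}

\begin{theorem}\label{th:holder}
Assume $(A_1^s)$ and $(A_2)$. Let $h\in\cH^s$ and $k=\lceil s/2\rceil$. Then for all $N$, all $t\in\cI$ and all initial states,
\[
|\cE_k(t,x,y)|\le C\,N^{-s/2}.
\]
For $j<k$ we have $|u_j|\le C$ and $|b_j|\le Ce^{-c\tau}$. Under $(A_3)$ there are constants $u_j^\infty$ with $|u_j-u_j^\infty|\le Ce^{-ct}$.
\end{theorem}

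For example, if $h$ depends only on $x$, Lipschitz first derivatives suffice for a bias of order $1/N$. The first refinement has error $O(N^{-3/2})$ for $s=3$ and $O(N^{-2})$ for $s=4$.

\begin{theorem}\label{th:analytic}
Assume $(A_1^\omega)$ and $(A_2)$, and let $h$ be analytic. There is $C$ such that for all $k,N\ge1$, all $t\in\cI$ and all initial states,
\[
|\cE_k(t,x,y)|\le \frac{C^k\,k!}{N^k}.
\]
In particular, for every small enough $\nu>0$, the choice $k=\lceil\nu N\rceil$ gives $\cE_k=O(e^{-\nu N})$ uniformly on $\cI$. Moreover, $|u_j|\le C^{j+1}j!$ and $|b_j|\le C^{j+1}j!\,e^{-c\tau}$ for all $j$. Under $(A_3)$ we also have $|u_j-u_j^\infty|\le C^{j+1}j!\,e^{-ct}$.
\end{theorem}

\noindent\emph{Main elements of the proofs.} A generator comparison (Section~\ref{sec:comparison}) bounds $\cE_k$ by time integrals of derivatives of the coefficients. These derivatives are estimated in Section~\ref{sec:holder} for mollified data and in Section~\ref{sec:analytic} for analytic data.

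\subsection{Steady-State Results}

\begin{theorem}\label{th:steady}
Assume $(A_2)$ and $(A_4)$. If the data are in $\cH^s$, let $k=\lceil s/2\rceil$ and $e_N=N^{-s/2}$. If they are analytic, let $k=\lceil\nu N\rceil$ and $e_N=e^{-\nu N}$, with $\nu>0$ small enough. Then the limits $u_j^\infty(x^i)=\lim_{t\to\infty}u_j(t,x^i,y)$ exist for $j<k$ and do not depend on $y$. Uniformly over all stationary distributions,
\[
\E\,h(X_\infty,Y_\infty)=\sum_{i=1}^m p_i\sum_{j=0}^{k-1}\frac{u_j^\infty(x^i)}{N^j}+O(e_N).
\]
Here $p_i$ is the probability that $x^i$ is the point of $\{x^1,\dots,x^m\}$ nearest to $X_\infty$, with ties broken arbitrarily.
\end{theorem}

If $m=1$, and in particular under $(A_3)$, we have $p_1=1$. In general the weights depend on the stationary distribution, but not on $h$.

\medskip
\noindent\emph{Main elements of the proof.} Theorems~\ref{th:holder} and~\ref{th:analytic} can be localized near each $x^i$. A small change of the rates shows that the rest of the state space has exponentially small mass. See Section~\ref{sec:steady}.

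\subsection{Closed Form of the First Refinement}

We write $D^2f:W=\sum_{i,j}W_{ij}\,\partial_i\partial_jf$ and
\begin{equation}\label{eq:P1}
P_1f(x)=-\bigl\langle DG_f(x,y')\,\ell\bigr\rangle .
\end{equation}

\begin{theorem}\label{th:closed}
Assume $(A_1^s)$ with $s>2$ and $(A_2)$, and let $h\in\cH^s$. Then
\begin{equation}\label{eq:u1}
u_1(t,x,y)=D\bar h\;V(t)+\tfrac12D^2\bar h:W(t)+P_1h ,
\end{equation}
where $A=D\bar F$ and
\begin{align*}
\dot W&=AW+WA^T+\Gamma, & W(0)&=0,\\
\dot V&=AV+\tfrac12D^2\bar F:W+P_1F, & V(0)&=-G_F(x,y).
\end{align*}
All coefficients in \eqref{eq:u1} and in the two ODEs are evaluated at $\phi_t(x)$. At an equilibrium $x^i$ where $A$ is Hurwitz, $u_1^\infty(x^i)$ is given by \eqref{eq:u1} at $x^i$, with $W$ and $V$ the unique solutions of $\dot W=0$ and $\dot V=0$.
\end{theorem}

For fixed $t>0$ the layer terms are exponentially small in $N$. Hence $u_1(t,x,y)$ is the constant $C_h(t)$ whose characterization is asked for in \cite{AG23}. It requires $O(d^2)$ linear ODEs, whatever the size of $\cY$. The term $P_1h$ vanishes if $h$ does not depend on $y$. The proof is in Section~\ref{sec:closed}.

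\subsection{Necessity of Exponential Stability}

\begin{theorem}\label{th:converse}
Assume $(A_1^s)$ with $s>2$ and $(A_2)$. Suppose that every trajectory is noisy and that every point of $\cX$ is a limit of states $x_N\in\cX^{(N)}$. Then $(A_3)$ holds if and only if, for every polynomial $h(x)$ of degree at most two,
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\ \sup_{(x,y)\in\cX^{(N)}\times\cY}\bigl|\E_{x,y}h(X_t)-h(\phi_t(x))\bigr|=O(1/N).
\end{equation}
\end{theorem}

\noindent\emph{Main elements of the proof.} The bound \eqref{eq:unif} keeps $W(t)$ bounded, which forces the flow to contract. See Section~\ref{sec:converse}.

\section{Proofs}\label{sec:proofs}

By Whitney's theorem \cite[Chapter~VI, Theorem~4]{Stein}, a function of class $\cH^s$ on $\cX$ extends to a function of the same class on $\R^d$. We fix such extensions of the data, or use the holomorphic extensions in the analytic case. The extended rates need not be non-negative.

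Let $\cO_\rho=\{z:\dist(z,\cX)<\rho\}$, taken in $\R^d$, or in $\mathbb C^d$ in the analytic case. Fix $\cO=\cO_{\rho_0}$ so small that the data are defined near its closure and that Lemma~\ref{lem:fast} applies to $K(z)$ for all $z$ in this closure. Then $\Pi$, $K^+$ and $E(\tau)$ are defined on $\cO$, and $|E(\tau)|\le Ce^{-2\kappa\tau}$. This remains true after a small uniform perturbation of the rates. The constants $\eta,\lambda,M$ are those of Lemma~\ref{lem:flow}.

\subsection{Construction of the Coefficients}\label{sec:construction}

Formally, $L=\sum_{n\ge0}\eps^{n-1}L_n$, where $L_0=K$ and
\[
L_nf(x,y)=\frac1{n!}\sum_{\ell,y'}\alpha_{\ell,y'}(x,y)\,D^nf(x,y')[\ell,\dots,\ell]\qquad(n\ge1).
\]
We first eliminate the environment. On functions of $x$, define $U_0=I$ and, for $n\ge1$,
\begin{equation}\label{eq:U}
\Lambda_n=\Pi\sum_{a=1}^nL_aU_{n-a},\qquad
U_n=K^+\Bigl(\sum_{a=1}^{n-1}U_a\Lambda_{n-a}-\sum_{a=1}^nL_aU_{n-a}\Bigr).
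\end{equation}
In particular, $\Lambda_1f=Df\,\bar F$ is the generator of the ODE. For the layer, define $P_0=\Pi$, $B_0(\tau)=E(\tau)$ and, for $n\ge1$,
\begin{equation}\label{eq:B}
\begin{gathered}
H_n(\tau)=\sum_{a=1}^nL_aB_{n-a}(\tau),\qquad P_n=\int_0^\infty\Pi H_n(\sigma)\,d\sigma,\\
B_n(\tau)=-E(\tau)\sum_{a=1}^nU_aP_{n-a}+\int_0^\tau E(\tau-\sigma)H_n(\sigma)\,d\sigma-\int_\tau^\infty\Pi H_n(\sigma)\,d\sigma .
\end{gathered}
\end{equation}
By induction, $H_n$ and $B_n$ are $O(e^{-\kappa\tau})$, so the integrals converge. Note that $P_1=-\Pi L_1K^+$ agrees with \eqref{eq:P1}.

Each operator with index $n$ is a sum or integral of compositions that contain $n$ differentiations, together with multiplications by the rates, $\Pi$, $K^+$ and $E$. For $n\ge1$, the operators $U_n$ and $\Lambda_n$ act on $f$ only through $Df$.

Let $\cJ g(t,x)=\int_0^tg(t-\sigma,\phi_\sigma(x))\,d\sigma$. The coefficients are
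\begin{equation}\label{eq:coef}
\begin{gathered}
\bar u_j=(P_jh)\circ\phi_t+\sum_{n=1}^j\cJ\Lambda_{n+1}\bar u_{j-n},\qquad w_j=\sum_{n=1}^jU_n\bar u_{j-n},\\
u_j=\bar u_j+w_j,\qquad b_j=B_j(\tau)h .
\end{gathered}
\end{equation}
Suppose that the data are $C^q$ and $2j\le q$. Since $n+1\le2n$ for $n\geq1$, induction shows that $u_j$ and $b_j$ are $C^{q-2j}$ in $x$ and depend continuously on the data in $C^q$.

\begin{lemma}\label{lem:hierarchy}
For smooth data and $j\ge0$, with $u_{-1}=0$,
\[
\sum_{n=0}^jL_nu_{j-n}=\partial_tu_{j-1},\qquad
\sum_{n=0}^jL_nb_{j-n}=\partial_\tau b_j,\qquad
u_j(0)+b_j(0)=h\,\mathbf 1_{j=0}.
\]
\end{lemma}

\begin{proof}
The method of characteristics gives
\begin{equation}\label{eq:transport}
\partial_t\bar u_j=\sum_{n=1}^{j+1}\Lambda_n\bar u_{j+1-n},\qquad\bar u_j(0)=P_jh.
\end{equation}
We have $KK^+=I-\Pi$, and $\Pi U_a=0$ for $a\ge1$. Applying $K$ to the definition of $U_n$ therefore gives
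\[
\sum_{a=0}^nL_aU_{n-a}=\sum_{a=0}^{n-1}U_a\Lambda_{n-a}.
\]
Apply this to $\bar u_{j-n}$, sum over $n$ and use \eqref{eq:transport} to get the first identity. Next, $E'=KE$, $E(0)=I-\Pi$ and $K\Pi=0$ give $B_n'=KB_n+H_n$, which is the second identity. Finally, $B_0(0)+P_0=I$ and $B_n(0)=-\sum_{a=0}^nU_aP_{n-a}$ for $n\ge1$, which is the third.
\end{proof}

\subsection{Generator Comparison}\label{sec:comparison}

Write $[f]_n=\frac1{n!}\max_\ell\sup_{\cX\times\cY}|D^nf[\ell,\dots,\ell]|$. The next lemma allows the coefficients to be computed from perturbed data.

\begin{lemma}\label{lem:comparison}
Let $u_j,w_j,b_j$ be constructed on $\cI$ from smooth data that are within $\delta\ge0$ of the true data on $\cX\times\cY$. Then for $k\ge1$ and $t\in\cI$,
\[
\Bigl|\E_{x,y}h(X_t,Y_t)-\sum_{j<k}\eps^j\bigl(u_j(t,x,y)+b_j(t/\eps,x,y)\bigr)\Bigr|\le C(\eps^kR_k+\delta R_k'),
\]
where $C$ does not depend on $k$ and
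\begin{align*}
R_k&=\sup_{\cI}\,[w_k]_0+\int_{\cI}\Bigl([\partial_tw_k]_0+[w_k]_1+\sum_{j<k}[u_j]_{k+1-j}\Bigr)dt+\int_0^\infty\sum_{j<k}[b_j]_{k-j}\,d\tau,\\
R_k'&=1+\int_{\cI}\Bigl(\sum_{j=1}^k\eps^{j-1}[w_j]_0+\sum_{\substack{n\ge1\\ j+n\le k}}\eps^{j+n-1}[u_j]_n\Bigr)dt+\int_0^\infty\sum_{j+n<k}\eps^{j+n}[b_j]_n\,d\tau .
\end{align*}
\end{lemma}

\begin{proof}
Set $v(t)=\sum_{j<k}\eps^j(u_j(t)+b_j(t/\eps))+\eps^kw_k(t)$. A jump with positive rate has both ends in the convex set $\cX$. At every state of the chain, Taylor's formula thus gives
\[
\Bigl|Lf-\sum_{n<p}\eps^{n-1}L_nf\Bigr|\le C\eps^{p-1}[f]_p\qquad(p\ge1).
\]
Use this with $p=k+1-j$ for $u_j$, with $p=1$ for $w_k$, and with $p=k-j$ for $b_j$.

Next, replace each $L_n$ by the operator $\tilde L_n$ built from the perturbed rates. This costs $C\delta[f]_n$. For $n=0$ and $f=u_j$ it costs only $C\delta[w_j]_0$, because $L_0$ and $\tilde L_0$ both annihilate $\bar u_j$. For the same reason $\tilde L_0w_k=\tilde L_0u_k$. By Lemma~\ref{lem:hierarchy}, the retained terms add up to $\partial_tv-\eps^k\partial_tw_k$. We integrate the errors in time, with $dt=\eps\,d\tau$ for the layer terms, and obtain
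\[
\int_{\cI}\sup_{x,y}|(L-\partial_t)v|\,dt\le C(\eps^kR_k+\delta R_k').
\]
Dynkin's formula reads
\[
\E_{x,y}v(0,X_t,Y_t)-v(t,x,y)=\E_{x,y}\int_0^t\bigl((L-\partial_t)v\bigr)(t-\sigma,X_\sigma,Y_\sigma)\,d\sigma .
\]
The claim follows, since $|v(0)-h|\le\delta+\eps^k[w_k(0)]_0$ by Lemma~\ref{lem:hierarchy}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:holder} -- Finite Smoothness}\label{sec:holder}

\subsubsection{Mollified data}

Choose $\chi\in C_c^\infty(\R^d)$ with integral $1$ and with vanishing moments of orders $1,\dots,q$. For each function $f$ of the data, let $f^r=f*\chi_r$, where $\chi_r=r^{-d}\chi(\cdot/r)$. Objects built from these data carry a superscript $r$. As $f^r\to f$ in $C^q$ and $q\ge1$, Lemmas~\ref{lem:fast} and~\ref{lem:flow} apply to the mollified model for all $r\le r_0$, with some $r_0\le1$.

We treat $\theta=r^s$ as an extra variable. To a derivative $\partial=\partial_z^\beta\partial_\theta^i$ with $i\in\{0,1\}$ we give the weight $|\partial|=|\beta|+is$. For real $a\le s$, we say that a smooth family $g=g^r(t,z,y)$ belongs to $S^a$ if
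\[
|\partial g|\le C_\partial\,r^{-(|\partial|-a)_+}\quad\text{for every such }\partial .
\]
It belongs to $S_e^a$ if these bounds hold with an extra factor $e^{-c_\partial t}$, where $c_\partial>0$. The bounds are required for $r\le r_0$ at all points $(t,z)=(t,\phi^r_\sigma(x))$ with $x\in\cX$, $\sigma,t\ge0$ and $\sigma+t\in\cI$. Both classes grow as $a$ decreases.

The mollified data belong to $S^s$ and satisfy $|f^r-f|\le Cr^s$. Indeed, $f$ differs from its Taylor polynomial of degree $q$ by $O(r^s)$ on balls of radius $O(r)$. This gives the bound on $f^r-f$. It also gives $f*\psi_r=O(r^s)$ for any $\psi\in C_c^\infty$ that annihilates polynomials of degree $q$. This applies to $\psi=\partial_z^\beta\chi$ when $|\beta|>q$. It applies as well to $\psi=-\operatorname{div}(z\chi)$, for which $\psi_r=r\partial_r\chi_r$, and to all derivatives of this function. Since $\partial_\theta=s^{-1}r^{-s}\,r\partial_r$, and since the spatial derivatives of $f^r$ of order at most $q$ are bounded, $f^r\in S^s$.

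\subsubsection{Bounds on the coefficients}

\begin{lemma}\label{lem:symbols}
For each $j\ge0$ we have $\bar u_j^r\in S^{s-2j}$ and $D\bar u_j^r,\ \partial_t\bar u_j^r\in S_e^{s-2j-1}$. Moreover $e^{\kappa\tau}b^r_j\in S^{s-j}$, uniformly in $\tau$. For $j\ge1$ we have $w_j^r\in S_e^{s-2j+1}$ and $\partial_tw_j^r\in S_e^{s-2j}$.
\end{lemma}

\begin{proof}
We drop the superscript $r$.

\emph{The operators.} Differentiation maps $S^a$ to $S^{a-1}$. For $\omega_1,\omega_2\ge0$ we have $(\omega_1-s)_++(\omega_2-a)_+\le(\omega_1+\omega_2-a)_+$. By Leibniz' rule, multiplication by an element of $S^s$ therefore preserves $S^a$. The same two statements hold for $S_e^a$. By the chain rule and Lemma~\ref{lem:fast}, the families $\Pi$, $K^+$, $\bar F$ and $e^{2\kappa\tau}E(\tau)$ lie in $S^s$, the last one uniformly in $\tau$. It follows from \eqref{eq:U} and \eqref{eq:B} that $P_n$ and $e^{\kappa\tau}B_n(\tau)$ map $S^a$ to $S^{a-n}$, and that
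\begin{equation}\label{eq:rule}
Dg\in S_e^{a-1}\quad\Longrightarrow\quad U_ng,\ \Lambda_ng\in S_e^{a-n}\qquad(n\ge1).
\end{equation}

\emph{The flow.} A derivative $\partial(g\circ\phi_t)$ is a sum of terms
\begin{equation}\label{eq:faa}
(\partial_\theta^iD^pg)(\phi_t)\,[\partial_1\phi_t,\dots,\partial_p\phi_t],\qquad is+\sum_{n=1}^p|\partial_n|=|\partial|,\quad|\partial_n|\ge1 .
\end{equation}
For each such term and each $a\le s$,
\begin{equation}\label{eq:weights}
(is+p-a)_++\sum_{n=1}^p(|\partial_n|-s)_+\le(|\partial|-a)_+ .
\end{equation}
If the first summand vanishes, this holds because the sum is at most $(|\partial|-s)_+$. Otherwise it follows from $(|\partial_n|-s)_+\le|\partial_n|-1$.

We claim that $\phi\in S^s$ and $D\phi\in S_e^{s-1}$. Lemma~\ref{lem:flow} bounds $\phi_t$ and $D\phi_t$. Any other derivative vanishes at $t=0$ and satisfies
\[
\tfrac{d}{dt}\partial\phi_t=D\bar F(\phi_t)\,\partial\phi_t+\text{source}.
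\]
The source consists of terms \eqref{eq:faa} with $g=\bar F$ in which each $\partial_n$ has fewer differentiations than $\partial$. By induction and \eqref{eq:weights}, it is $O(r^{-(|\partial|-s)_+})$. If $\partial$ contains a spatial derivative, then so does some $\partial_n$, and the source also decays exponentially. Variation of constants and Lemma~\ref{lem:flow} prove the claim.

Now \eqref{eq:faa} and \eqref{eq:weights} give two rules. If $g\in S^a$ does not depend on $t$, then $g\circ\phi_t\in S^a$ and its gradient is in $S_e^{a-1}$. If $g\in S_e^a$, then $\cJ g\in S^a$ and its gradient is in $S_e^{a-1}$. For the second rule, note that the differentiated integrand carries a factor $e^{-c(t-\sigma)}$, and a further factor $e^{-c\sigma}$ when a spatial derivative is taken.

\emph{Induction on $j$.} We have $P_jh\in S^{s-j}\subset S^{s-2j}$. For $1\le n\le j$, the induction hypothesis and \eqref{eq:rule} give $\Lambda_{n+1}\bar u_{j-n}\in S_e^{s-2j+n-1}\subset S_e^{s-2j}$. The two rules prove the statements on $\bar u_j$ and $D\bar u_j$. The others follow from \eqref{eq:coef}, \eqref{eq:transport} and the mapping properties of the operators.
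\end{proof}

\subsubsection{Choice of the scale}

Let $j<k$, so that $2j<s$. Lemma~\ref{lem:symbols} gives $|\partial_\theta u_j^r|+|\partial_\theta b_j^r|\le C\theta^{-2j/s}$, which is integrable at $\theta=0$. Since $2j\le q$, we have $u_j^r\to u_j$ and $b_j^r\to b_j$ as $r\to0$. Hence, uniformly in all arguments,
\begin{equation}\label{eq:demollify}
|u_j^r-u_j|+|b_j^r-b_j|\le Cr^{s-2j}.
\end{equation}
The bounds $|u_j|\le C$ and $|b_j|\le Ce^{-\kappa\tau}$ follow from the lemma by letting $r\to0$. It thus suffices to bound $\cE_k$ for $N\ge r_0^{-2}$.

Take $r=\sqrt\eps$ and apply Lemma~\ref{lem:comparison} with $\delta=Cr^s$. The families $w_k^r$, $\partial_tw_k^r$, $Dw_k^r$ and $D^{k+1-j}u_j^r$ for $j<k$ all lie in $S_e^{s-2k}$. Also $e^{\kappa\tau}D^{k-j}b^r_j\in S^{s-2k}$. As $2k\ge s$, we get $R_k\le Cr^{s-2k}$. The three kinds of terms in $R_k'$ are bounded by constant multiples of
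\[
r^{2j-2-(2j-1-s)_+}\ \ (j\ge1),\qquad r^{2j+2n-2-(2j+n-s)_+}\ \ (n\ge1),\qquad r^{2j+2n-(j+n-s)_+}.
\]
All three exponents are non-negative because $s>1$. So $R_k'\le C$, and the error with mollified coefficients is $O(r^s)$. By \eqref{eq:demollify}, passing to the true coefficients costs $\sum_{j<k}\eps^jO(r^{s-2j})=O(r^s)$. Thus $|\cE_k|\le CN^{-s/2}$.

Finally, assume $(A_3)$ and let $j<k$. By Lemma~\ref{lem:symbols}, $\partial_t\bar u_j^r$, $D\bar u^r_j$ and $w_j^r$ are $O(r^{-1}e^{-ct})$. With \eqref{eq:demollify}, the oscillation of $u_j$ over $[t,\infty)\times\cX\times\cY$ is at most $C(r^{s-2j}+r^{-1}e^{-ct})$ for every $r\le r_0$. The choice $r=r_0e^{-ct/2}$ shows that $u_j$ converges exponentially fast to a constant. \qed

\subsection{Proof of Theorem~\ref{th:analytic} -- Analytic Data}\label{sec:analytic}

In this section constants do not depend on $j$, $k$ or $n$. We use $0^0=1$ and $n!\le n^n\le e^nn!$.

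\subsubsection{Size of the operators}

For a differential operator $Q$ with holomorphic coefficients, let $|Q|_n$ be the least constant such that
\[
|Qf(z)|\le|Q|_n\,(n/\delta)^n\sup_{B(z,\delta)}|f|
\]
for all balls $B(z,\delta)\subset\cO$ and all bounded holomorphic $f$ on the ball. Splitting the radius in the proportion $a:b$ gives $|QQ'|_{a+b}\le|Q|_a|Q'|_b$. Composition with a bounded holomorphic matrix multiplies the norm by at most a constant. By Cauchy's estimate, the operator $f\mapsto D^nf[\ell,\dots,\ell]/n!$ has norm at most $|\ell|^n$, so $|L_n|_n\le C^n$ for $n\ge1$. If $Q$ annihilates constants, we may subtract $f(z)$ from a function $f$ of $x$ to get
\begin{equation}\label{eq:grad}
|Qf(z)|\le|Q|_n\,n^n\delta^{1-n}\sup_{B(z,\delta)}|Df| .
\end{equation}

For $n\ge1$ let
\[
g_n=|L_n|_n+|U_n|_n+|\Lambda_n|_n+|P_n|_n+\sup_{\tau\ge0}e^{\kappa\tau}|B_n(\tau)|_n .
\]
Estimating $\Lambda_n$, $U_n$, $H_n$, $P_n$ and $B_n$ in this order from \eqref{eq:U} and \eqref{eq:B} gives
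\[
g_n\le C^n+C\sum_{a=1}^{n-1}g_ag_{n-a}.
\]
So $g_n$ is at most the $n$th Taylor coefficient of the solution of $g(z)=Cz/(1-Cz)+Cg(z)^2$ with $g(0)=0$. This solution is holomorphic near $0$. After enlarging $C$ we obtain
\begin{equation}\label{eq:geom}
g_n\le C^n .
\end{equation}

\subsubsection{Integration along the flow recovers one derivative}

We may assume $2\eta\le\rho_0$. For $t\in\cI$, $z\in\cO_\eta$ and $\rho\le\eta$, define
\[
\Delta_t(z)=\max_{0\le\sigma\le t}e^{\lambda\sigma}\dist(\phi_\sigma(z),\cX),\qquad\Omega_t(\rho)=\{z\in\cO_\eta:\Delta_t(z)<\rho\}.
\]
The function $\Delta_t$ vanishes on $\cX$ and dominates $\dist(\cdot,\cX)$. By Lemma~\ref{lem:flow} it is $M$-Lipschitz on the convex set $\cO_\eta$. Therefore, for $z\in\Omega_t(\rho)$, $0\le\sigma\le t$ and $\rho\le\rho'\le\eta$,
\begin{equation}\label{eq:domains}
\phi_\sigma(z)\in\Omega_{t-\sigma}(\rho e^{-\lambda\sigma}),\qquad B\bigl(z,(\rho'-\rho)/M\bigr)\subset\Omega_t(\rho').
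\end{equation}
By the first property and \eqref{eq:coef}, $\bar u_j(t,\cdot)$ is holomorphic on $\Omega_t(\eta)$. For such functions set
\[
\|f\|_\rho=\sup_{t\in\cI}\ \sup_{z\in\Omega_t(\rho)}e^{\lambda t}|Df(t,z)| .
\]
The point of the next lemma is that the exponent is $n$, although $\Lambda_{n+1}$ has order $n+1$.

\begin{lemma}\label{lem:gain}
For $n\ge1$ and $\eta/2\le\rho<\rho'\le\eta$,
\[
\|\cJ\Lambda_{n+1}f\|_\rho\le C^n\Bigl(\frac n{\rho'-\rho}\Bigr)^n\|f\|_{\rho'} .
\]
\end{lemma}

\begin{proof}
Let $z\in\Omega_t(\rho)$ and $\sigma\le t$. By \eqref{eq:domains}, the ball with center $\phi_\sigma(z)$ and radius $(\rho'-\rho e^{-\lambda\sigma})/M$ lies in $\Omega_{t-\sigma}(\rho')$. The operator $D\Lambda_{n+1}$ annihilates constants, and $|D\Lambda_{n+1}|_{n+2}\le C^n$ by \eqref{eq:geom}. So \eqref{eq:grad} gives
\[
\bigl|(D\Lambda_{n+1}f)(t-\sigma,\phi_\sigma(z))\bigr|\le\frac{C^nn^n\,e^{-\lambda(t-\sigma)}}{(\rho'-\rho e^{-\lambda\sigma})^{n+1}}\,\|f\|_{\rho'} .
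\]
Since $|D\phi_\sigma(z)|\le Me^{-2\lambda\sigma}$,
\[
e^{\lambda t}|D\cJ\Lambda_{n+1}f(t,z)|\le C^nn^n\|f\|_{\rho'}\int_0^\infty\frac{e^{-\lambda\sigma}\,d\sigma}{(\rho'-\rho e^{-\lambda\sigma})^{n+1}}
\le\frac{C^nn^n\|f\|_{\rho'}}{\lambda\rho n\,(\rho'-\rho)^n}.
\]
As $\rho\ge\eta/2$, this proves the lemma.
\end{proof}

\subsubsection{Factorial bounds}

Let $a_j=\sup_{\eta/2\le\rho<\eta}\bigl((\eta-\rho)/j\bigr)^j\|\bar u_j\|_\rho$ for $j\ge1$, and $a_0=\|\bar u_0\|_\eta$. By \eqref{eq:geom} and Lemma~\ref{lem:flow}, $\|(P_jh)\circ\phi_t\|_\eta\le C^{j+1}j^j$. Apply Lemma~\ref{lem:gain} to the term $\cJ\Lambda_{n+1}\bar u_{j-n}$ of \eqref{eq:coef}, with $\rho'=\rho+n(\eta-\rho)/j$. Its norm is at most $C^na_{j-n}(j/(\eta-\rho))^j$. Hence
\[
a_j\le C^{j+1}+\sum_{n=1}^jC^na_{j-n},
\]
and so $a_j\le2^jC^{j+1}$. Since $\cO_{\eta/(2M)}\subset\Omega_t(\eta/2)$, we have $|D\bar u_j|\le C^{j+1}j!\,e^{-\lambda t}$ on $\cO_{\eta/(2M)}$. If $Q$ annihilates constants and $|Q|_n\le C^n$ with $n\ge1$, then \eqref{eq:grad} yields
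\begin{equation}\label{eq:Qu}
|Q\bar u_j|\le C^{n+j}(n+j)!\,e^{-\lambda t}\quad\text{on }\cX .
\end{equation}

We now apply Lemma~\ref{lem:comparison} with $\delta=0$. By \eqref{eq:coef}, \eqref{eq:transport} and \eqref{eq:geom}, the parts of $R_k$ that involve $u_j$ or $w_k$ are bounded by $O(k^2)$ terms of the form \eqref{eq:Qu} with $n+j\le k+1$. By \eqref{eq:geom}, $[b_j]_{k-j}\le C^kk!\,e^{-\kappa\tau}$. Thus $R_k\le C^kk!$, which is the main bound. For $k=\lceil\nu N\rceil$, $\nu\le1/(2eC)$ and $N\ge1/\nu$, it gives $|\cE_k|\le(Ck/N)^k\le e^{-\nu N}$.

The bounds on $b_j$ and on $\bar u_j(0)=P_jh$ follow from \eqref{eq:geom}. By \eqref{eq:Qu}, the functions $\partial_t\bar u_j$, $D\bar u_j$ and $w_j$ are bounded by $C^{j+1}j!\,e^{-\lambda t}$. This gives the statements on $u_j$. \qed

\subsection{Proof of Theorem~\ref{th:steady} -- Steady-State}\label{sec:steady}

For each $i$, take a Euclidean norm in which $D\bar F(x^i)$ has negative definite symmetric part. Let $\cZ_i\subset\cO$ be a closed real ball around $x^i$ in this norm. We take it so small that the flow contracts it at an exponential rate, and that its points are nearer to $x^i$ than to the other $x^{i'}$. Let $O_i$ and $O_i'$ be the concentric open balls with $1/2$ and $3/4$ of its radius, and let $O=\bigcup_iO_i$. Apply Lemma~\ref{lem:conc} on successive unit time intervals. This gives $c_0>0$ such that, for every state with $x\in O_i$ and every integer $n\geq1$,
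\begin{equation}\label{eq:exit}
\Pb_{x,y}\bigl(X_n\notin O_i\text{ or }X_t\notin O_i'\text{ for some }t\le n\bigr)\le Cne^{-c_0N}.
\end{equation}

\subsubsection{Expansion near an attractor}

The estimates on the coefficients in Sections~\ref{sec:holder} and~\ref{sec:analytic} do not use the sign of the rates. They use the convexity and invariance of $\cX$ and the conclusions of Lemmas~\ref{lem:fast} and~\ref{lem:flow}. They therefore hold with $\cZ_i$ in place of $\cX$ and $\cI=[0,\infty)$. In particular, $u_j\to u_j^\infty(x^i)$ on $\cZ_i$ at the rates stated in Theorems~\ref{th:holder} and~\ref{th:analytic}.

Repeat the proof of Lemma~\ref{lem:comparison} with the process stopped when it leaves $O_i'$. For large $N$, all jumps up to that time have both ends in $\cZ_i$. For our choice of $k$, the function $v$ is bounded uniformly in $N$. Stopping thus adds an error of at most $C$ times the exit probability. We take $t=N$ and use \eqref{eq:exit}. The layer terms and the differences $u_j-u_j^\infty(x^i)$ contribute $O(e^{-cN})$, so
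\begin{equation}\label{eq:local}
\E_{x,y}h(X_N,Y_N)=\sum_{j<k}u_j^\infty(x^i)N^{-j}+O(e_N)\qquad(x\in O_i).
\end{equation}
We integrate this against the stationary distribution. The theorem follows once we show that
\begin{equation}\label{eq:mass}
\Pb(X_\infty\notin O)\le Ce^{-cN}.
\end{equation}

\subsubsection{Mass away from the attractors}

We use a change of measure, as in Freidlin--Wentzell theory \cite{FW}. For small $\zeta\in\R^d$, consider the tilted rates $\alpha^\zeta_{\ell,y'}=\alpha_{\ell,y'}(1+\zeta\cdot\xi)$. They are positive exactly where the original rates are, so they define a chain on the same state space that satisfies $(A_2)$. Let $K^\zeta$, $\pi^\zeta$, $\bar F^\zeta$ and $\phi^\zeta$ be the associated objects. From $\pi^\zeta K^\zeta G_F=0$ and \eqref{eq:xi},
\[
\bar F^\zeta=\sum_y\pi_y^\zeta\sum_{\ell,y'}\alpha^\zeta_{\ell,y'}\,\xi=\bar F+\sum_y\pi^\zeta_y\sum_{\ell,y'}\alpha_{\ell,y'}\,\xi\xi^T\zeta .
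\]
Thus $\bar F^\zeta$ is $C^1$ in $(x,\zeta)$, and its derivative in $\zeta$ at $0$ is $\Gamma$.

Fix a small $\delta>0$ and $x\in\cX$. We claim that a tilt with $|\zeta|\le\delta$, applied during a time window of length at most $1$, steers the ODE from $x$ into $O$. If $x$ lies in one of the basins, take $\zeta=0$. Otherwise $\Gamma(z)$ is positive definite at some $z=\phi_{t_0}(x)$. The derivative of $\zeta\mapsto\phi^\zeta_{t_1}(z)$ at $0$ is $t_1(\Gamma(z)+o(1))$ as $t_1\to0$, so it is invertible for some $t_1\le1$. The image of $\{|\zeta|\le\delta\}$ then contains a neighborhood of $\phi_{t_1}(z)$. By density it meets one of the basins, which proves the claim.

The same tilt works on a compact neighborhood of $x$ in $\cX$, and $O$ is open and forward invariant. Cover $\cX$ by finitely many such neighborhoods, and let $n$ be an integer time by which all of them have been steered into $O$. Apply Lemma~\ref{lem:conc} before, during and after the window. For large $N$ and every initial state, the corresponding tilted law satisfies $\Pb^\zeta_{x,y}(X_n\in O)\ge1/2$.

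The density of this law with respect to $\Pb_{x,y}$ is
\[
\prod_{\text{jumps}}(1+\zeta\cdot\xi)\;\exp\Bigl(-N\int\sum_{\ell,y'}\alpha_{\ell,y'}\,\zeta\cdot\xi\,dt\Bigr),
\]
where the product and the integral run over the window. Its square is the density for the rates $\alpha_{\ell,y'}(1+\zeta\cdot\xi)^2$, multiplied by $\exp(N\int\sum\alpha_{\ell,y'}(\zeta\cdot\xi)^2dt)$. Its second moment is therefore at most $e^{C_1\delta^2N}$, with $C_1$ independent of $\delta$. By Cauchy--Schwarz,
\[
\Pb_{x,y}(X_n\in O)\ge\tfrac14e^{-C_1\delta^2N}.
\]
In steady-state, $\Pb(X_0\notin O,X_n\in O)=\Pb(X_0\in O,X_n\notin O)$. With \eqref{eq:exit} this gives
\[
\tfrac14e^{-C_1\delta^2N}\,\Pb(X_\infty\notin O)\le Cne^{-c_0N}.
\]
Choosing $\delta$ with $C_1\delta^2\le c_0/2$ proves \eqref{eq:mass}. \qed

\subsection{Proof of Theorem~\ref{th:closed} -- Closed Form Expressions}\label{sec:closed}

From \eqref{eq:U}, $U_1f=-Df\,G_F$ and
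\[
\Lambda_2f=\tfrac12\bigl\langle D^2f[\ell,\ell]-2D^2f[\ell,G_F(x,y')]\bigr\rangle+Df\,P_1F .
\]
Project the vectors $\ell$, $\xi$, $G_F(x,y)$ and $G_F(x,y')$ on a fixed direction, and call the last two projections $g$ and $g'$. Then $\xi^2=\ell^2-2\ell g'+(g'^2-g^2)+2g\xi$. We have $\langle g'^2-g^2\rangle=0$ because $\pi K=0$. We have $\langle g\xi\rangle=0$ by \eqref{eq:xi} and $\Pi G_F=0$. Hence
\[
\Lambda_2f=\tfrac12D^2f:\Gamma+Df\,P_1F .
\]
For a map $\psi$, the chain rule now gives
\begin{equation}\label{eq:chain}
\Lambda_2(f\circ\psi)=Df(\psi)\,\Lambda_2\psi+\tfrac12D^2f(\psi):(D\psi\,\Gamma\,D\psi^T).
\end{equation}
By \eqref{eq:coef}, $u_1=(P_1h)\circ\phi_t+\cJ\Lambda_2\bar u_0+U_1\bar u_0$, where $\bar u_0=\bar h\circ\phi_t$. Using \eqref{eq:chain} with $f=\bar h$ gives \eqref{eq:u1} with
\begin{align}
W(t)&=\int_0^t\bigl(D\phi_{t-\sigma}\,\Gamma\,D\phi_{t-\sigma}^T\bigr)(\phi_\sigma(x))\,d\sigma,\label{eq:W}\\
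V(t)&=-D\phi_t(x)\,G_F(x,y)+\int_0^t(\Lambda_2\phi_{t-\sigma})(\phi_\sigma(x))\,d\sigma.\notag
\end{align}
Differentiate these expressions in $t$, using $\partial_t\phi_{t-\sigma}=\bar F\circ\phi_{t-\sigma}$, the identity $\Lambda_2\phi_0=P_1F$, and \eqref{eq:chain} with $f=\bar F$. This gives the two ODEs. At an equilibrium their coefficients are constant. If $A$ is Hurwitz there, $W$ and then $V$ converge to the unique stationary solutions. \qed

\subsection{Proof of Theorem~\ref{th:converse} -- Necessity}\label{sec:converse}

Under $(A_3)$, the bound \eqref{eq:unif} is Theorem~\ref{th:holder} with $s=2$, since $b_0=0$.

Conversely, assume \eqref{eq:unif} and write $W(t,x)$ for \eqref{eq:W}. Start the chain from $x_N\to x$ and set $z=\phi_t(x_N)$. Then
\[
\E|X_t-z|^2=\bigl(\E|X_t|^2-|z|^2\bigr)-2z\cdot(\E X_t-z)\le C_0/N,
\]
with $C_0$ independent of $t$ and $x$. For fixed $t>0$, Theorems~\ref{th:holder} and~\ref{th:closed} show that $N$ times the left side tends to $\operatorname{tr}W(t,x)$. So $W(t,x)\preceq C_0I$ for all $t$ and $x$.

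We conclude by a variant of Datko's argument \cite{Datko}. Since every trajectory is noisy, $W(t,x)$ is positive definite for all large $t$, and once positive definite it stays so. By compactness there are $t_0$ and $a\in(0,C_0)$ with $W(t_0,x)\succeq aI$ for all $x\in\cX$. Let $J=D\phi_{t_0}(\phi_t(x))$. By \eqref{eq:W},
\[
J\,W(t,x)\,J^T=W(t+t_0,x)-W(t_0,\phi_t(x))\preceq(1-a/C_0)\,W(t+t_0,x).
\]
Iterating from $t=t_0$ gives $a\,|D\phi_{nt_0}(\phi_{t_0}(x))|^2\le C_0(1-a/C_0)^n$. Thus $|D\phi_t|\le Ce^{-ct}$ on $\cX$. As $\cX$ is convex, the nested compact sets $\phi_t(\cX)$ have exponentially small diameter. Their intersection is a single equilibrium, and $(A_3)$ holds. \qed

\section{Example: Optimality of the Bounds}\label{sec:example}

We consider an Ehrenfest urn whose environment records the parity of the number of jumps. Let $\cX=[0,1]$, $\cX^{(N)}=\{0,1/N,\dots,1\}$ and $\cY=\{-1,1\}$. The transitions are
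\[
(x,y)\to(x+\tfrac1N,-y)\ \text{ at rate }\tfrac N3(1-x),\qquad(x,y)\to(x-\tfrac1N,-y)\ \text{ at rate }\tfrac{2N}3x .
\]
The rates are affine, $\pi$ is uniform and $\bar F(x)=\frac13-x$. So $(A_1^\omega)$, $(A_2)$ and $(A_3)$ hold. For each choice of sign there is a stationary distribution under which $NX_\infty$ is binomial with parameters $(N,\frac13)$ and $Y_\infty=\pm(-1)^{NX_\infty}$.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item For each $s>1$, the error in Theorems~\ref{th:holder} and~\ref{th:steady} can be of exact order $N^{-s/2}$. This happens with affine rates and $h\in\cH^s$. It also happens with rates in $\cH^s$ and linear $h$.
\item With affine rates and $h(x,y)=y$, one can have $\sup_{t,x,y}|\cE_k|\ge3^{-N}$ for all $k$ and $N$. A bound $a_kN^{-k}$ that is valid for all $N$ and $t$ then requires $a_k\ge3^{-k}k!$.
\item With affine rates and analytic $h$, one can have $\limsup_j(|u_j^\infty|/j!)^{1/j}>0$. The full series then diverges for every $N$.
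\end{enumerate}
\end{proposition}

\begin{proof}
Integrating $\cE_k$ against a stationary distribution and letting $t\to\infty$ shows that $\sup|\cE_k|$ is at least the steady-state error. It is therefore enough to bound the latter from below.

(1) Let $g(x)=|x-\frac13|^s$, which is in $\cH^s$. By convergence of moments in the central limit theorem, $N^{s/2}\,\E g(X_\infty)$ has a finite positive limit. For $h=g$, Theorem~\ref{th:steady} then forces $u_j^\infty=0$ for $j<s/2$, and the error is $\E g(X_\infty)$ itself. For the second case, add a slow coordinate $z\in[0,1]$. Let it increase by $1/N$ at rate $N(1-z)g(x)$ and decrease by $1/N$ at rate $Nz(1-g(x))$. Its drift is $g(x)-z$, so $(A_3)$ still holds and $\E Z_\infty=\E g(X_\infty)$. Take $h=z$.

(2) The two stationary distributions give $\E Y_\infty=\pm3^{-N}$, while the approximation is the same for both. One of the two errors is thus at least $3^{-N}$. Taking $N=k$ gives $a_k\ge k^k3^{-k}$.

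(3) Let $h(x)=1/(1+x)$. The substitution $e^{-v}=e^{-u}(2+e^{-u})/3$ gives
\[
\E h(X_\infty)=N\int_0^\infty e^{-Nu}\Bigl(\frac{2+e^{-u}}3\Bigr)^Ndu=N\int_0^\infty e^{-Nv}f(v)\,dv,\qquad f(v)=\frac12+\frac1{2\sqrt{1+3e^{-v}}}.
\]
Repeated integration by parts shows that $u_j^\infty=f^{(j)}(0)$. The function $f$ is singular at $v=\log3\pm i\pi$, so its Taylor series has a finite radius of convergence.
\end{proof}

The case $s=3$ of part (1) satisfies all the hypotheses of \cite{AG23}. It shows that the $O(N^{-2})$ accuracy announced there for the refined approximation needs more smoothness than is assumed. Under those hypotheses the optimal order is $N^{-3/2}$. The order $N^{-2}$ holds from $s=4$ on, which covers the affine rates and metrics of the CSMA example.

\section{Conclusion}

We have determined the accuracy that refinements of the `average' mean field approximation can reach. It is $N^{-s/2}$ for data of smoothness $s$, and exponential in $N$ for analytic data. These orders hold for metrics of both components. They are uniform in time under exponential stability, and they persist in steady-state when there are several attractors. The first correction is given by linear ODEs whose number depends only on the dimension of the slow component.

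It remains open to identify the best constant in the exponential rate for a given model, and to treat environments with infinitely many states.

\appendix

\section{Technical Lemmas and Proofs}

\subsection{The Fast Process}

\begin{lemma}\label{lem:fast}
Assume that the rates are continuous and that $(A_2)$ holds. There are $\kappa>0$ and an open neighborhood of $K(\cX)$, in the space of complex matrices with zero row sums, on which $\Pi$, $K^+$ and $e^{2\kappa\tau}E(\tau)$ are holomorphic functions of the matrix. These functions and each of their derivatives are bounded, uniformly in $\tau\ge0$. On this neighborhood, $\Pi$ is a projection onto the constants, $K\Pi=\Pi K=\Pi K^+=0$ and $KK^+=I-\Pi$.
\end{lemma}

\begin{proof}
By $(A_2)$, zero is an algebraically simple eigenvalue of $K(x)$ and the other eigenvalues have negative real part. By compactness these real parts are at most $-3\kappa$ for some $\kappa>0$. Fix a small circle around $0$, and a contour in $\{\operatorname{Re}\zeta\le-2\kappa\}$ around the other eigenvalues. These contours also separate the spectra of all nearby matrices. If such a matrix has zero row sums, its eigenvalue inside the circle is $0$, with a constant eigenvector. Up to the factor $1/(2\pi i)$, $\Pi$ is the integral of $(\zeta-K)^{-1}$ over the circle, and $E(\tau)$ is the integral of $e^{\tau\zeta}(\zeta-K)^{-1}$ over the other contour. This gives holomorphy, the bounds and the identities. After shrinking the neighborhood, Cauchy's estimates bound the derivatives.
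\end{proof}

\subsection{Stability of the Flow}

\begin{lemma}\label{lem:flow}
Let $\bar F$ be $C^1$ near the closure of $\cO$. If $(A_3)$ holds, then $A=D\bar F(\phi_\infty)$ is Hurwitz. For either choice of $\cI$, there are $\eta,\lambda>0$ and $M\ge1$ with the following property. If $\tilde\phi$ is the flow of a vector field within $\eta$ of $\bar F$ in $C^1(\cO)$, then
\[
\tilde\phi_\sigma(z)\in\cO,\qquad|D\tilde\phi_t(\tilde\phi_\sigma(z))|\le Me^{-2\lambda t}
\]
for all $z\in\cO_\eta$ and all $\sigma,t\ge0$ with $\sigma+t\in\cI$.
\end{lemma}

\begin{proof}
On a finite horizon this follows from Gronwall's lemma and the invariance of $\cX$. Now assume $(A_3)$.

Suppose that $A$ is not Hurwitz. Choose $\beta\in(0,\gamma)$ such that $A+\beta I$ has no eigenvalue on the imaginary axis. This matrix has an eigenvalue with positive real part. Solving Lyapunov equations on its stable and unstable subspaces gives a quadratic form $\mathsf q$ on $\R^d$ that takes a positive value and satisfies $D\mathsf q(v)(A+\beta I)v\ge|v|^2$. The difference $v(t)$ of two trajectories in $\cX$ solves $\dot v=A(t)v$, where $A(t)\to A$ uniformly over all pairs of trajectories. So there is $T_0$ such that $e^{2\beta t}\mathsf q(v(t))$ is non-decreasing for $t\ge T_0$. As $\phi_{T_0}(\cX)$ has non-empty interior, we can choose the pair so that $\mathsf q(v(T_0))>0$. This contradicts $|v(t)|\le2Ce^{-\gamma t}$.

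Hence $A$ is Hurwitz, and there is an inner product with $\operatorname{Re}(Av,v)\le-4\lambda(v,v)$ for some $\lambda>0$. Take a small ball around $\phi_\infty$, for this inner product, on which $D\bar F$ satisfies the same inequality with $3\lambda$. For small $\eta$, the perturbed field points into this ball, and its derivative satisfies the inequality with $2\lambda$ there. By $(A_3)$ and Gronwall's lemma, there is a time $T_1$ such that, for small $\eta$, all perturbed trajectories from $\cO_\eta$ stay in $\cO$ and are in the ball at time $T_1$. The linearized flow grows by a bounded factor before $T_1$ and contracts at rate $2\lambda$ afterwards.
\end{proof}

\subsection{Concentration Around the ODE}

\begin{lemma}\label{lem:conc}
Assume that the rates are $C^1$ and that $(A_2)$ holds. For $T,a>0$ there are $C,c>0$ such that
\[
\Pb_{x,y}\Bigl(\sup_{t\le T}|X_t-\phi_t(x)|>a\Bigr)\le Ce^{-cN}
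\]
for every initial state whose trajectory stays in $\cO$ up to time $T$. Invariance of $\cX$ under the ODE is not required.
\end{lemma}

\begin{proof}
The function $f(x,y)=x-\eps G_F(x,y)$ satisfies $Lf=F-KG_F+O(\eps)=\bar F+O(\eps)$. Hence, for $t\le T$,
\[
X_t=x+\int_0^t\bar F(X_\sigma)\,d\sigma+\mathcal M_t+O(\eps),
\]
where $\mathcal M$ is the Dynkin martingale of $f$. Its jumps have size $O(\eps)$ and occur at total rate $O(N)$. So $\exp(N\zeta\cdot\mathcal M_t-CN|\zeta|^2t)$ is a supermartingale for $|\zeta|\le1$. Take for $\zeta$ small positive and negative multiples of the coordinate vectors. Doob's inequality then gives $\Pb(\sup_{t\le T}|\mathcal M_t|>a')\le2d\,e^{-c(a')N}$ for each $a'>0$. As $\bar F$ is Lipschitz on $\cO$, Gronwall's lemma completes the proof.
\end{proof}

\end{document}
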